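\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}

\title{Bordered Polynomials: Sharpening Mason's Inequality\\ for Independent Sets of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the ultra log-concavity of the numbers $I_k$ of independent sets of a matroid in two ways. First, Mason's inequality remains true when the number of circuits of size $k+1$ is added to $I_{k+1}$. Second, the refinement of Chan and Pak holds with an average in place of a maximum and with an additional term, and the resulting inequality is tight exactly when the relevant truncation is a direct sum of matroid designs. We also improve the recent coefficientwise and two-matroid versions of Mason's inequality. The proofs are self-contained. They use polynomials whose homogenizing variable is never differentiated, so that its coefficients can be optimized one set at a time.
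\end{abstract}

\section{Introduction}

A matroid specifies which subsets of a finite set are independent, the standard examples being the forests of a graph and the linearly independent sets of columns of a matrix. Write $\I_k$ for the family of independent sets of size $k$, and $I_k=|\I_k|$. Mason \cite{Mas72} conjectured three successively stronger forms of log-concavity for these numbers. The first was proved by Adiprasito, Huh, and Katz \cite{AHK18} and the second by Huh, Schr\"oter, and Wang \cite{HSW22}. The third is the following theorem of Anari, Liu, Oveis Gharan, and Vinzant \cite{ALOV24b} and, independently, Br\"and\'en and Huh \cite{BH20}.

\begin{theorem}[Mason's inequality]\label{thm:mason}
If $M$ is a matroid on $n$ elements and $1\le k<n$, then
\[ I_k^2\ \ge\ \Big(1+\frac1k\Big)\Big(1+\frac1{n-k}\Big)I_{k-1}I_{k+1}. \]
\end{theorem}

For an independent set $S$, let $p(S)\le n-|S|$ be the number of parallel classes of the contraction $M/S$. Chan and Pak \cite[Theorem 1.4]{CP24} improved the constant: for $1\le k<\rank(M)$,
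\begin{equation}\label{eq:CP}
I_k^2\ \ge\ \Big(1+\frac1k\Big)\Big(1+\frac1{\max_{S\in\I_{k-1}}p(S)-1}\Big)I_{k-1}I_{k+1}.
\end{equation}

Our first result shows that the right side of Mason's inequality has room for some dependent sets. Let $C_{k+1}$ be the number of circuits of size $k+1$.

\begin{theorem}\label{thm:circuits}
Let $M$ be a matroid on $n$ elements, and let $1\le k\le\rank(M)$ with $k<n$. Then
\begin{equation}\label{eq:circuits}
I_k^2\ \ge\ \Big(1+\frac1k\Big)I_{k-1}\,(I_{k+1}+C_{k+1})+\frac1k\,I_{k-1}I_k,
\end{equation}
with equality if and only if $M$ has no circuit $C$ with $2\le |C|\le k$. In particular,
\begin{equation}\label{eq:masoncircuits}
I_k^2\ \ge\ \Big(1+\frac1k\Big)\Big(1+\frac1{n-k}\Big)I_{k-1}\,(I_{k+1}+C_{k+1}).
\end{equation}
\end{theorem}

At $k=\rank(M)$, where Theorem~\ref{thm:mason} is trivial, this bounds the number of spanning circuits.

Our second result sharpens \eqref{eq:CP}. For an independent set $T$, let $K(T)$ be the set of elements $i\notin T$ for which $T\cup\{i\}$ is independent. A \emph{matroid design} is a matroid whose hyperplanes, or equivalently whose cocircuits, all have the same size.

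\begin{theorem}\label{thm:parallel}
Let $M$ be a matroid and let $1\le k<\rank(M)$. Then
\begin{equation}\label{eq:parallel}
\frac{I_k^2}{I_{k+1}}\ \ge\ \sum_{S\in\I_{k-1}}\frac{p(S)}{p(S)-1}+\sum_{T\in\I_k}\frac1{|K(T)|},
\end{equation}
with equality if and only if the truncation of $M$ to rank $k+1$ is a direct sum of matroid designs. In particular, for $S$ uniformly random in $\I_{k-1}$,
\begin{equation}\label{eq:average}
I_k^2\ \ge\ \Big(1+\frac1k\Big)\Big(1+\mathbb{E}\Big[\frac1{p(S)-1}\Big]\Big)I_{k-1}I_{k+1}.
\end{equation}
\end{theorem}

The improvement can be arbitrarily large. Let $2\le k\le n-2$, and let $M$ be the uniform matroid $U_{k,n-1}$ together with a coloop. Here \eqref{eq:CP} coincides with Mason's inequality, and its two sides differ by the factor $n/(k+1)$. Both \eqref{eq:circuits} and \eqref{eq:parallel} are equalities.

Mason's inequalities have recently been extended in two other directions, and our method improves those results as well. Let $I_k(z)=\sum_{S\in\I_k}\prod_{i\in S}z_i$, and define $C_k(z)$ in the same way from circuits. The polynomial $I_k(z)^2-(1+\frac1k)I_{k-1}(z)I_{k+1}(z)$ has nonnegative coefficients, which settles conjectures of Dowling and Zhao; see \cite{ACD26,CCLW26}. Here too the circuits can be added.

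\begin{theorem}\label{thm:coeff}
For every matroid and every $k\ge1$, the following polynomial has nonnegative coefficients:
\[ I_k(z)^2-\Big(1+\frac1k\Big)I_{k-1}(z)\big(I_{k+1}(z)+C_{k+1}(z)\big). \]
\end{theorem}

Schweitzer \cite{Sch26} proved Theorem~\ref{thm:mason} for the common independent sets of two matroids. That result follows from the next one by dropping $C'_{k+1}$ and using $p(S)\le n-k+1$.

\begin{theorem}\label{thm:two}
Let $M$ and $M'$ be matroids on the same ground set, with $1\le k<\rank(M)$ and $k\le\rank(M')$. Let $J_j$ count their common independent sets of size $j$, and let $C'_{k+1}$ count the circuits of $M'$ of size $k+1$ that are independent in $M$. Then
\[ J_k^2\ \ge\ \Big(1+\frac1k\Big)\Big(\sum_{S}\frac{p(S)}{p(S)-1}\Big)\,(J_{k+1}+C'_{k+1}), \]
where $S$ ranges over the common independent sets of size $k-1$ and $p(S)$ is computed in $M$.
\end{theorem}

These four theorems are proved in Section~\ref{sec:proofs}. In \cite{ALOV24b}, the generating polynomial of the independent sets is homogenized by a variable $y$, and every quadratic derivative is checked. We check only the derivatives that do not involve $\partial/\partial y$. Call a quadratic form \emph{hyperbolic} if it has at most one positive eigenvalue, and write $z^S=\prod_{i\in S}z_i$ and $\partial^S=\prod_{i\in S}\partial/\partial z_i$.

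\begin{definition}\label{def:bordered}
Let $N$ be a matroid of rank $d\ge1$ on $[n]=\{1,\dots,n\}$. A \textbf{bordered polynomial} of $N$ is a homogeneous polynomial of degree $d$,
\[ f=\sum_{S\text{ independent in }N}f_S(y)\,z^S\ \in\ \R[y_1,\dots,y_m,z_1,\dots,z_n], \]
such that the constant $f_B$ is positive for every basis $B$, and $\partial^Sf$ is a hyperbolic form in $(y,z)$ for every independent set $S$ of size $d-2$.
\end{definition}

The terms involving $y$ may have either sign, and their supports need not satisfy any exchange axiom. This freedom is what allows us to count circuits. In Section~\ref{sec:hessian} we bound the Hessian of a bordered polynomial. In Section~\ref{sec:border} we show that every real function on the cocircuits of $N$ gives rise to such a polynomial. Theorem~\ref{thm:parallel} then comes from taking $N$ to be a truncation of $M$, and Theorem~\ref{thm:circuits} from taking the dual of a truncation. The other two theorems come from multiplying two of these polynomials.

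\subsection{Related work}

The constant $p(S)/(p(S)-1)$ comes from a rank two computation that is implicit in \cite{ALOV24b} and explicit in \cite{CP24}. Lemma~\ref{lem:mixed} adapts the reduction to quadratics of \cite{ALOV24b}. Restricting the allowed directions of differentiation is also the theme of \cite{BL23}. The idea of combining two matroid polynomials along complementary sets, used in Corollary~\ref{cor:pair}, underlies \cite{ACD26,CCLW26,Sch26}.

The closest recent work is that of Dong, Liu, and Mao \cite{DLM26}. They derive a weighted inequality for flats from the Hodge--Riemann relations, prove ultra log-concavity of the Whitney numbers of the first kind, and recover Theorem~\ref{thm:mason} through the free coextension. Applied to that coextension, their inequality also yields \eqref{eq:circuits} with the term $C_{k+1}$ omitted. It likewise yields the weaker form of our Theorem~\ref{thm:weights} in which the last sum is replaced by its Cauchy--Schwarz lower bound. We do not claim these two special cases as new.

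\subsection{Spectral gaps}

Suppose that $f$ has no $y$ variables, and choose a basis $B$ with probability proportional to $f_B$. For $x\in\R^n$, let $\bar x(T)$ be the mean of $x_j$ when $j\in K(T)$ is chosen with probability proportional to $f_{T\cup\{j\}}$. Our Hessian bound, Theorem~\ref{thm:gap}, then reads
\[ \Var\Big(\sum_{i\in B}x_i\Big)\ \le\ \mathbb{E}\sum_{i\in B}\big(x_i-\bar x(B\setminus\{i\})\big)^2 . \]
This case is known: it is the spectral gap of the basis exchange walk \cite{ALOV24a}, tested on linear functions. It has the same shape as van Handel's local logarithmic Brunn--Minkowski inequality for zonoids \cite{vH23}. We need the bound in the $y$ directions, along with its equality cases. It is the source of the last terms of \eqref{eq:circuits} and \eqref{eq:parallel}.

\section{Preliminaries}

We work in $\R^m\times\R^n$ with coordinates $(y,z)$, and identify $u\in\R^n$ with $(0,u)$. Thus $\one$ denotes the point with $y=0$ and $z=(1,\dots,1)$. We write $\partial_i=\partial/\partial z_i$, and $D_x$ for the derivative in the direction $x\in\R^m\times\R^n$. For a homogeneous polynomial $h$ of degree $e$, Euler's identity at the point $\one$ is
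\begin{equation}\label{eq:euler}
\sum_{i=1}^n\partial_ih(\one)=e\,h(\one).
\end{equation}
For $A\subseteq[n]$ and $u\in\R^n$, put $A^c=[n]\setminus A$ and $u(A)=\sum_{i\in A}u_i$.

\subsection{Matroids}

All of the facts below can be found in \cite{Oxl11}. Let $N$ be a matroid of rank $d$ on $[n]$. A \textbf{circuit} is a minimal dependent set. So a set of size $k+1$ is independent or a circuit exactly when all of its $k$-subsets are independent. A set $A$ of rank $|A|-1$ contains a unique circuit, which consists of those $i\in A$ for which $A\setminus\{i\}$ is independent.

A \textbf{loop} is an element forming a circuit by itself. The other elements split into \textbf{parallel classes}, two elements forming an independent pair exactly when they lie in different classes. For an independent set $S$, the \textbf{contraction} $N/S$ has as independent sets those $A\subseteq S^c$ for which $A\cup S$ is independent. We keep the ground set $[n]$, treating the elements of $S$ as loops. The \textbf{truncation} to rank $j\le d$ keeps the independent sets of size at most $j$. The bases of the \textbf{dual} are the complements of the bases of $N$.

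The \textbf{cocircuits} of $N$ are the sets $K(T)$ with $T$ independent of size $d-1$. Two distinct elements lie in the same \textbf{connected component} if and only if they lie in a common cocircuit. The matroid is the direct sum of its components, so all bases meet a given component in the same number of elements. Conversely, if $i,j\in K(T)$, then $T\cup\{i\}$ and $T\cup\{j\}$ are both bases. Therefore, for $w\in\R^n$,
\begin{equation}\label{eq:components}
w(B)\text{ is the same for all bases }B\iff w\text{ is constant on each component.}
\end{equation}

\subsection{Hyperbolic forms}

We use the same letter for a quadratic form $Q(x)$ and its symmetric bilinear form $Q(x,x')$. A form is hyperbolic exactly when it is not positive definite on any plane. Hyperbolicity is preserved by limits and by restriction to subspaces. A form that is nonpositive on a hyperplane is hyperbolic. Examples are a product of two linear forms, and a square minus a sum of squares. We will use the following standard converse.

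\begin{lemma}\label{lem:hyp}
Let $Q$ be hyperbolic, and suppose that $Q(c)\ge0$ and that the linear form $Q(c,\cdot)$ is nonzero. Then $Q(x)\le0$ whenever $Q(c,x)=0$.
\end{lemma}

\begin{proof}
Suppose that $Q(c,x)=0$ and $Q(x)>0$. Choose $w$ with $Q(c,w)>0$. After subtracting a multiple of $x$ from $w$, we also have $Q(x,w)=0$. For small $\varepsilon>0$, the vector $c'=c+\varepsilon w$ satisfies $Q(c')>0$ and $Q(c',x)=0$. So $Q$ is positive definite on the plane spanned by $c'$ and $x$, a contradiction.
\end{proof}

\subsection{Bordered polynomials}

Contraction and direct sum both lift to bordered polynomials.

\begin{lemma}\label{lem:closure}
Let $f$ and $f'$ be bordered polynomials of matroids $N$ and $N'$, in disjoint sets of variables. Then $ff'$ is a bordered polynomial of $N\oplus N'$. If $\rank(N)\ge2$ and $i$ is not a loop of $N$, then $\partial_if$ is a bordered polynomial of $N/i$.
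\end{lemma}

\begin{proof}
The conditions on the support and on the coefficients of bases are immediate. Each quadratic to be checked for $ff'$ has the form $\partial^Sf\cdot\partial^{S'}f'$ with $S$ and $S'$ independent. This is either a hyperbolic form times a positive constant or a product of two linear forms. The quadratics to be checked for $\partial_if$ are among those for $f$.
\end{proof}

\section{From quadratics to the Hessian}\label{sec:hessian}

The goal of this section is the following bound. If $T$ is independent of size $d-1$, then $\partial^Tf$ is a linear form, and $\partial^Tf(\one)=\sum_{B\supset T}f_B$ is positive.

\begin{theorem}\label{thm:gap}
Let $f$ be a bordered polynomial of a matroid $N$ of rank $d\ge1$. For every $x\in\R^m\times\R^n$,
\[ \frac{(D_xf(\one))^2}{f(\one)}\ \ge\ D_x^2f(\one)+\sum_{T}\frac{(\partial^Tf(x))^2}{\partial^Tf(\one)}, \]
where $T$ ranges over the independent sets of size $d-1$. If $d\ge2$ and equality holds, then there is a vector $w\in\R^n$, constant on each component of $N$, such that $\partial^Tf(x)=\partial^Tf(w)$ for all these $T$.
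\end{theorem}

We first show that hyperbolicity passes from coordinate derivatives to derivatives in nonnegative $z$ directions. The argument of \cite[Section 3]{ALOV24b} carries over, because it needs nonnegativity only on the subspace $y=0$. The theorem will then follow by writing the difference of its two sides as a sum of nonnegative terms.

\begin{lemma}\label{lem:mixed}
If $f$ is a bordered polynomial of degree $d\ge2$ and $a_1,\dots,a_{d-2}\in\R^n_{\ge0}$, then $D_{a_1}\cdots D_{a_{d-2}}f$ is a hyperbolic form on $\R^m\times\R^n$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=2$ being part of the definition. Let $d\ge3$. The variables of loops do not occur in $f$, so we may assume that there are no loops. By taking limits, we may assume that all entries of $a_1,\dots,a_{d-2}$ are positive. Write $a_{d-2}=(t_1,\dots,t_n)$ and consider the cubic $h=D_{a_1}\cdots D_{a_{d-3}}f$. By Lemma~\ref{lem:closure} and induction, each $\partial_ih$ is hyperbolic.

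Label the elements so that $\{1,2\}$ is independent. Then every $j\ge2$ forms an independent pair with some $i<j$. We show by induction on $j$ that $\sum_{i\le j}t_i\partial_ih$ is hyperbolic. The case $j=1$ is known, and the case $j=n$ is the lemma.

For $j\ge2$, let $b=(t_1,\dots,t_{j-1},0,\dots,0)$, and let $c\in\R^n$ have $j$th entry $t_j$ and all other entries zero. The forms $Q_1=D_bh$ and $Q_2=D_ch$ are hyperbolic, and
\[ 2Q_1(c,\cdot)=D_bD_ch=2Q_2(b,\cdot). \]
Since $f(0,z)=\sum_Bf_Bz^B$ has nonnegative coefficients, $Q_1(c)\ge0$ and $Q_2(b)\ge0$. Moreover $D_bD_ch(\one)>0$, because some basis contains both $j$ and an element $i<j$. By Lemma~\ref{lem:hyp}, both $Q_1$ and $Q_2$ are nonpositive on the hyperplane $D_bD_ch=0$. Hence $Q_1+Q_2$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Define
\[ Z=f(\one),\qquad L(x)=D_xf(\one),\qquad Q(x)=D_x^2f(\one),\qquad W(x)=\sum_T\frac{(\partial^Tf(x))^2}{\partial^Tf(\one)}. \]
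We prove by induction on $d$ that the quadratic form $\Delta=L^2/Z-Q-W$ is nonnegative. For $d=1$ we have $Q=0$ and $W=L^2/Z$, so $\Delta=0$. Let $d\ge2$.

By \eqref{eq:euler}, $L(\one)=dZ$ and $Q(\one,x)=(d-1)L(x)$. The number $\partial^Tf(x)$ is the coefficient of $z^T$ in $D_xf$, so $W(\one,x)=\sum_T\partial^Tf(x)=L(x)$. It follows that $\Delta(\one,x)=0$ for all $x$. Thus we may subtract a multiple of $\one$ from $x$ and assume that $L(x)=0$. This is also harmless for the statement about equality, since the same multiple of $\one$ can be added to $w$.

For each non-loop $i$, let $Z_i>0$, $L_i$, $Q_i$, $W_i$, and $\Delta_i$ be the corresponding objects for the bordered polynomial $\partial_if$. Summing over non-loops gives
\[ \sum_iL_i=(d-1)L,\qquad \sum_iQ_i=(d-2)Q,\qquad \sum_iW_i=(d-1)W. \]
The first two identities are instances of \eqref{eq:euler}. The third holds because $W_i$ consists of the terms of $W$ with $i\in T$.

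Define $u\in\R^n$ by $u_i=L_i(x)/Z_i$ for non-loops and $u_i=0$ for loops, and put $\sigma=\sum_iZ_iu_i^2$. Then
\begin{align*}
\sum_i\Delta_i(x)&=\sigma-(d-2)Q(x)-(d-1)W(x),\\
Q(x+u)&=Q(x)+2\sigma+Q(u),\\
\sum_Bf_B\,u(B)^2&=Q(u)+\sigma.
\end{align*}
The second line uses $Q(x,u)=\sum_iu_iL_i(x)=\sigma$. The third comes from expanding $u(B)^2$: the off-diagonal terms sum to $Q(u)$, and the diagonal terms sum to $\sigma$ because $Z_i=\sum_{B\ni i}f_B$. Since $\Delta(x)=-Q(x)-W(x)$, these three lines combine to
\begin{equation}\label{eq:identity}
(d-1)\Delta(x)=\sum_i\Delta_i(x)-Q(x+u)+\sum_Bf_B\,u(B)^2 .
\end{equation}

Each $\Delta_i(x)$ is nonnegative by induction. The form $Q$ is a positive multiple of $D_{\one}^{d-2}f$, so it is hyperbolic by Lemma~\ref{lem:mixed}. Also
\[ L(u)=\sum_iZ_iu_i=\sum_iL_i(x)=(d-1)L(x)=0. \]
Thus $Q(\one,x+u)=0$, while $Q(\one)=d(d-1)Z>0$. Lemma~\ref{lem:hyp} gives $Q(x+u)\le0$, and \eqref{eq:identity} gives $\Delta(x)\ge0$.

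Now suppose that $\Delta(x)=0$. By \eqref{eq:identity}, $Q(x+u)=0$ and $u(B)=0$ for every basis $B$. So $u$ is constant on each component, by \eqref{eq:components}. As $L(x+u)=0$, the inequality just proved gives $0\le\Delta(x+u)=-W(x+u)$. Hence $\partial^Tf(x+u)=0$ for all $T$, and we can take $w=-u$.
\end{proof}

\section{Bordering the basis polynomial}\label{sec:border}

In this section we turn Theorem~\ref{thm:gap} into an inequality for weighted cocircuits. Let $N$ be a matroid of rank $d\ge2$ on $[n]$, and let $v$ be any real function on its cocircuits.

Let $S$ be independent of size $d-2$. The matroid $N/S$ has rank two, so it has $p\ge2$ parallel classes $P_1,\dots,P_p$. For $i\in P_j$, the cocircuit $K(S\cup\{i\})$ equals $\bigcup_{l\ne j}P_l$. Write $v_j$ for its weight. Define $\varphi\colon 2^{[n]}\to\R$ by
\begin{align*}
\varphi(B)&=1&&\text{for bases }B,\\
\varphi(T)&=v(K(T))&&\text{for independent $T$ of size }d-1,\\
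\varphi(S)&=\frac1{p-1}\Big(\sum_{j=1}^pv_j\Big)^2-\sum_{j=1}^pv_j^2&&\text{for independent $S$ of size }d-2,
\end{align*}
and let $\varphi$ vanish on all other sets. We call $\varphi$ the \textbf{set function of} $(N,v)$.

\begin{theorem}\label{thm:weights}
Let $\Phi_j=\sum_{|A|=j}\varphi(A)$. Then
\[ \frac{\Phi_{d-1}^2}{\Phi_d}\ \ge\ \Phi_{d-2}+\sum_T\frac{\varphi(T)^2}{|K(T)|}, \]
where $T$ ranges over the independent sets of size $d-1$. Equality holds if and only if $v(K)/|K|$ depends only on the component of $N$ containing the cocircuit $K$.
\end{theorem}

The values $\varphi(S)$ are chosen to make the following lemma work.

\begin{lemma}\label{lem:border}
The polynomial
\[ f_{N,v}=\sum_{|B|=d}\varphi(B)z^B+y\sum_{|T|=d-1}\varphi(T)z^T+\frac{y^2}2\sum_{|S|=d-2}\varphi(S)z^S \]
is a bordered polynomial of $N$.
\end{lemma}

\begin{proof}
Fix an independent set $S$ of size $d-2$, and put $s_j=\sum_{i\in P_j}z_i$. Then
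\[ 2\,\partial^Sf_{N,v}=\Big(\sum_js_j\Big)^2-\sum_js_j^2+2y\sum_jv_js_j+\varphi(S)y^2 . \]
The equations $v_j=\sum_{l\ne j}t_l$ for $1\le j\le p$ have the unique solution $t_j=\tau-v_j$, where $\tau=\frac1{p-1}\sum_jv_j=\sum_jt_j$. This solution satisfies
\begin{equation}\label{eq:t}
\Big(\sum_jt_j\Big)^2-\sum_jt_j^2=(p-1)\tau^2-\sum_jv_j^2=\varphi(S).
\end{equation}
Comparing coefficients of $y^0$, $y^1$, and $y^2$, we find
\[ 2\,\partial^Sf_{N,v}=\Big(\sum_j(s_j+t_jy)\Big)^2-\sum_j(s_j+t_jy)^2, \]
which is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Apply Theorem~\ref{thm:gap} to $f=f_{N,v}$, with $x$ the unit vector in the $y$ direction. We have
\[ f(\one)=\Phi_d,\qquad D_xf(\one)=\Phi_{d-1},\qquad D_x^2f(\one)=\Phi_{d-2},\qquad \partial^Tf=\varphi(T)y+\sum_{i\in K(T)}z_i . \]
This gives the inequality. If equality holds, then Theorem~\ref{thm:gap} provides a vector $w$, constant on each component, with $v(K)=w(K)$ for every cocircuit $K$. Each cocircuit lies within one component, so the existence of such a $w$ is equivalent to the stated condition.

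Conversely, suppose that such a $w$ exists. Then $t_j=w(P_j)$ solves the equations in the proof of Lemma~\ref{lem:border}. By \eqref{eq:t}, $\varphi(S)$ is the sum of $w_iw_j$ over the ordered pairs $(i,j)$ that complete $S$ to a basis. Also $\varphi(T)^2/|K(T)|=\sum_{i\in K(T)}w_i^2$, since $w$ is constant on $K(T)$. Summing over $S$ and $T$ gives
\[ \Phi_{d-1}=\sum_Bw(B),\qquad \Phi_{d-2}+\sum_T\frac{\varphi(T)^2}{|K(T)|}=\sum_Bw(B)^2, \]
where $B$ ranges over the $\Phi_d$ bases. By \eqref{eq:components}, $w(B)$ is constant, so equality holds.
\end{proof}

Multiplying two of these polynomials gives an inequality for a pair of matroids.

\begin{corollary}\label{cor:pair}
Let $N$ and $N'$ be matroids on $[n]$ of ranks $d,d'\ge2$, with $d+d'=n+2$. Let $\varphi$ and $\varphi'$ be the set functions of $(N,v)$ and $(N',v')$, and suppose that both are nonnegative. Then the numbers $\Pi_j=\sum_{|A|=j}\varphi(A)\varphi'(A^c)$ satisfy
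\[ \Pi_{d-1}^2\ \ge\ \Pi_{d-2}\,\Pi_d . \]
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:border} and~\ref{lem:closure}, $f_{N,v}(y,z)\,f_{N',v'}(y',z')$ is a bordered polynomial of degree $n+2$. By Lemma~\ref{lem:mixed}, applying $\prod_{i=1}^n(\partial/\partial z_i+\partial/\partial z_i')$ to it gives a hyperbolic form. The restriction of this form to $z=z'=0$ is the sum, over $A\subseteq[n]$, of the coefficients of $z^A(z')^{A^c}$ in the product. That sum is
\[ \tfrac12\Pi_{d-2}\,y^2+\Pi_{d-1}\,yy'+\tfrac12\Pi_d\,(y')^2 . \]
This binary form has nonnegative diagonal entries and is not positive definite, so its determinant is at most zero.
\end{proof}

\section{Proofs of the sharpened inequalities}\label{sec:proofs}

It remains to choose $N$ and $v$. Two choices are enough for all four theorems. Below, $\I_j$, $p(\cdot)$, ranks, and circuits refer to $M$ unless we say otherwise.

\begin{lemma}\label{lem:choices}
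Let $M$ be a matroid on $[n]$ and let $1\le k<n$.
\begin{enumerate}
\item[(a)] Suppose that $k<\rank(M)$. Let $N$ be the truncation of $M$ to rank $k+1$, and let $v=1$ on every cocircuit. Then
\[ \varphi(A)=\begin{cases}1&\text{if }A\in\I_k\cup\I_{k+1},\\ p(A)/(p(A)-1)&\text{if }A\in\I_{k-1},\\ 0&\text{otherwise.}\end{cases} \]
\item[(b)] Suppose that $k\le\rank(M)$. Let $N$ be the dual of the truncation of $M$ to rank $k-1$. It has rank $n-k+1$, and its cocircuits are the members of $\I_k$ and the circuits of $M$ of size at most $k$. Let $v=1$ on the former and $v=0$ on the latter. Then
\[ \varphi(A^c)=\begin{cases}1&\text{if }A\in\I_{k-1}\cup\I_k,\\ 1+1/k&\text{if $|A|=k+1$ and $A$ is independent or a circuit,}\\ 0&\text{otherwise.}\end{cases} \]
Moreover, in $N$ we have $K(A^c)=A$ for every $A\in\I_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $A\in\I_{k-1}$, the matroids $N/A$ and $M/A$ have the same parallel classes. With $p=p(A)$, we get $\varphi(A)=p^2/(p-1)-p=p/(p-1)$.

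(b) The set $A^c$ is a basis of $N$ exactly when $A\in\I_{k-1}$, and it is independent in $N$ exactly when $\rank(A)\ge k-1$. If $|A|=k$ and $\rank(A)\ge k-1$, then in $N$
\[ K(A^c)=\{i\in A: A\setminus\{i\}\in\I_{k-1}\}. \]
This is $A$ if $A\in\I_k$, and otherwise it is the unique circuit in $A$. Every circuit $C$ of size at most $k$ occurs in this way: choose $i\in C$, extend $C\setminus\{i\}$ to a member of $\I_{k-1}$, and add $i$. This proves everything except the formula for $|A|=k+1$.

Let $|A|=k+1$ and $\rank(A)\ge k-1$. The bases of $N/A^c$ are the pairs $\{i,j\}\subseteq A$ with $A\setminus\{i,j\}\in\I_{k-1}$. The parallel class of a non-loop $i$ of $N/A^c$ has weight $1$ if $A\setminus\{i\}\in\I_k$, and weight $0$ otherwise. There are three cases.
\begin{itemize}
\item If $A$ is independent or a circuit, then there are $k+1$ singleton classes, all of weight $1$. So $\varphi(A^c)=(k+1)^2/k-(k+1)=1+1/k$.
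\item If $\rank(A)=k$ and the unique circuit $C$ in $A$ is a proper subset, then the bases of $N/A^c$ are the pairs meeting $C$. The classes are the singletons in $C$, of weight $1$, and the set $A\setminus C$, of weight $0$. So $p=|C|+1$ and $\varphi(A^c)=|C|^2/|C|-|C|=0$.
\item If $\rank(A)=k-1$, then all weights are $0$, and so is $\varphi(A^c)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
With the choice in Lemma~\ref{lem:choices}(b), Theorem~\ref{thm:weights} becomes
\[ \frac{I_k^2}{I_{k-1}}\ \ge\ \Big(1+\frac1k\Big)(I_{k+1}+C_{k+1})+\frac{I_k}k, \]
which is \eqref{eq:circuits}. Double counting gives $kI_k\le(n-k+1)I_{k-1}$, so $\frac1kI_{k-1}I_k\ge I_k^2/(n-k+1)$. Substituting this into \eqref{eq:circuits} and rearranging gives \eqref{eq:masoncircuits}.

For the equality case, note that $v(K)/|K|$ is $1/k$ on $\I_k$ and $0$ on circuits. A loop $i$ of $M$ lies in no cocircuit of $N$ other than $\{i\}$, so it forms a component of $N$ by itself. Equality therefore holds if $M$ has no circuit $C$ with $2\le|C|\le k$. If $M$ has such a circuit, then any element of $C$ lies in some $T\in\I_k$. The cocircuits $C$ and $T$ of $N$ are then in the same component and have different ratios, so the inequality is strict.
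\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parallel}]
With the choice in Lemma~\ref{lem:choices}(a), Theorem~\ref{thm:weights} becomes \eqref{eq:parallel}. Equality holds exactly when, within each component of $N$, all cocircuits have the same size. This says that $N$ is a direct sum of matroid designs.

Since $\sum_{T\in\I_k}|K(T)|=(k+1)I_{k+1}$, the Cauchy--Schwarz inequality gives
\[ \sum_{T\in\I_k}\frac1{|K(T)|}\ \ge\ \frac{I_k^2}{(k+1)I_{k+1}}. \]
Substituting this into \eqref{eq:parallel} and rearranging gives \eqref{eq:average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coeff}]
It suffices to consider a monomial whose coefficient $c$ in $I_{k-1}(z)(I_{k+1}(z)+C_{k+1}(z))$ is positive. Write the monomial as $(z^A)^2z^X$, with $A$ and $X$ disjoint. Then $c$ counts the pairs $(S,U)$ with intersection $A$ and symmetric difference $X$ such that $S\in\I_{k-1}$, $|U|=k+1$, and all $k$-subsets of $U$ are independent. In particular $A$ is independent, and $|A|=k-j$ and $|X|=2j$ for some $1\le j\le k$.

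Let $M_0$ be the restriction of $M/A$ to $X$. Let $c_0$ count the partitions of $X$ into an independent set of $M_0$ of size $j-1$ and a set of size $j+1$ whose $j$-subsets are all independent in $M_0$. The map $(S,U)\mapsto(S\setminus A,U\setminus A)$ is an injection into these partitions. Hence $c_0\ge c>0$ and $\rank(M_0)\ge j$.

Apply Lemma~\ref{lem:choices}(b) to $M_0$, with $j$ in place of $k$. This gives a pair $(N,v)$ of rank $j+1$ on $2j$ elements, so Corollary~\ref{cor:pair} applies to two copies of it. We have $\Pi_{j-1}=\Pi_{j+1}=(1+1/j)c_0$. The number $\Pi_j$ counts the ordered partitions of $X$ into two independent sets of $M_0$ of size $j$, so it is the coefficient of $(z^A)^2z^X$ in $I_k(z)^2$. Therefore
\[ \Pi_j\ \ge\ \Big(1+\frac1j\Big)c_0\ \ge\ \Big(1+\frac1k\Big)c.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $(N,v)$ from Lemma~\ref{lem:choices}(a) applied to $M$, and $(N',v')$ from Lemma~\ref{lem:choices}(b) applied to $M'$. Their ranks $k+1$ and $n-k+1$ sum to $n+2$. In Corollary~\ref{cor:pair} we then have
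\[ \Pi_{k-1}=\sum_S\frac{p(S)}{p(S)-1},\qquad \Pi_k=J_k,\qquad \Pi_{k+1}=\Big(1+\frac1k\Big)(J_{k+1}+C'_{k+1}), \]
where $S$ ranges over the common independent sets of size $k-1$. The theorem is the inequality $\Pi_k^2\ge\Pi_{k-1}\Pi_{k+1}$.
\end{proof}

\end{document}
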